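# A direct proof of Frenkel's formula on arbitrary von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel's formula expresses relative entropy as an integral of hockey-stick divergences. For Araki's relative entropy on an arbitrary von Neumann algebra, it was recently proved by first treating algebras with a trace and then applying Haagerup's reduction theorem. We give a short direct proof. It uses no trace, no crossed product, no modular automorphism group, and no property of relative entropy beyond its definition. Both sides of the formula are read off from one scalar function of two complex variables.

## 1. Introduction

Let $M$ be a von Neumann algebra and let $\varphi,\psi\in M_*^+$ be normal positive functionals. Write $S(\varphi|\psi)$ for Araki's relative entropy and
$$E_t(\varphi|\psi)=\|(\varphi-t\psi)_+\|$$
for the hockey-stick divergence.

**Theorem.** For every $M$ and all $\varphi,\psi\in M_*^+$, the following equality holds in $(-\infty,+\infty]$:
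$$
S(\varphi|\psi)=\varphi(1)-\psi(1)+\int_1^\infty\left(\frac{E_t(\varphi|\psi)}{t}+\frac{E_t(\psi|\varphi)}{t^2}\right)dt. \tag{1}
$$

### Previous results

Frenkel [7] proved the formula for matrices; the form (1) is that of Hirche and Tomamichel [12]. Other derivations use the operator layer cake theorem [4, 16] or tracial joint spectral measures [20]. Jenčová [13] extended the formula to $B(H)$, and van Luijk and Wilming [17] to approximately finite-dimensional algebras.

The general theorem is due to Correa da Silva, Fröb, Lechner and Sangaletti [5, Theorem 3.19] and, independently, to Koßmann, Schwonnek, Liu and Cheng [15, Theorem 6.5]. Both proofs have two stages.

1. The formula is proved for algebras with a trace. In [5] this takes a long operator-integral computation, spectral cut-offs, a regularization of $t\log t$, and Araki's convergence theorems.
2. The formula is transferred to general algebras by Haagerup's reduction theorem [10], which rests on Tomita–Takesaki theory and crossed products. This stage also needs martingale convergence of Araki's entropy and its invariance under conditional expectations.

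The simplest proofs for matrices are the recent ones of Yoeli and Gour [23] and of Girardi [9], which count eigenvalues using Sylvester's law of inertia. For matrices they remain shorter than the proof below. But counting eigenvalues requires a trace, so using that argument in the first stage would leave the second stage in place.

### What is new

The contribution of this paper is a proof of the full theorem that needs neither stage. It works in the given algebra and does not use the matrix case. Non-faithful functionals and infinite entropy require no separate treatment.

Apart from basic functional analysis, the inputs are the Jordan decomposition, the definition of the relative modular operator, and textbook facts about scalar Cauchy transforms. The Tomita–Takesaki theorem is not used. Eigenvalue counting is replaced by a trace-free identity for hockey-stick divergences (Proposition 3), which to my knowledge is also new.

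The idea is easiest to state when $\varphi,\psi$ have density matrices $\rho,\sigma$. Solve
$$(\sigma+z\rho)\,u+w\,u\rho=\rho$$
for $u$, and put $G(z,w)=\varphi(u)$. The weak form of this equation makes sense in every von Neumann algebra. For $z,w>0$, the function $G$ computes relative entropy. As $z\to-t$, it detects the Jordan decomposition of $\psi-t\varphi$. It is a Cauchy transform in each variable, and this links the two regimes.

Several techniques are borrowed. The variational formula (4) is the one underlying Kosaki's expression for relative entropy [14]. Lemma 1 adapts the argument for Sakai's linear Radon–Nikodym theorem and Tomita's resolvent lemma (see [18, 19]). Formula (10) is the usual Neyman–Pearson relation (compare [11, 16]). Step 3 is a form of spectral averaging [3, 8]. We prove everything we need from these sources.

## 2. Definitions and standard facts

If $\varphi=0$, both sides of (1) vanish. Both sides are homogeneous of degree one in the pair $(\varphi,\psi)$. We therefore assume **$\varphi(1)=1$**. Inner products are linear in the second argument, and $\mathbb C_+$ is the open upper half-plane.

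**Jordan decomposition** [21, Theorem III.4.2]. A Hermitian $\eta\in M_*$ is uniquely a difference $\eta_+-\eta_-$ of normal positive functionals with orthogonal supports $q_+,q_-$. Consequently $\eta(xq_\pm)=\pm\eta_\pm(x)$ for $x\in M$. Also $\|\eta_-\|=\max_{0\le x\le1}(-\eta(x))$, and the maximum is attained both at $q_-$ and at $1-q_+$.

**Relative entropy** [2]. Represent $M$ on a Hilbert space $H$ so that each $\chi\in M_*^+$ is given by a vector $\Omega_\chi$, for example in standard form. The support of $\chi$ is the projection onto $\overline{M'\Omega_\chi}$. Put
$$\Omega=\Omega_\varphi,\qquad p=\operatorname{supp}\varphi,\qquad H_0=\overline{M\Omega}.$$
Let $T_\chi$ be the closure of the antilinear map $x\Omega\mapsto px^*\Omega_\chi$. The relative modular operator is $\Delta_\chi=T_\chi^*T_\chi$, acting on $H_0$. (It is customarily extended by zero on $H_0^\perp$.) Thus $M\Omega$ is a core for $\Delta_\chi^{1/2}$, and
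$$
\langle\Delta_\chi^{1/2}x\Omega,\Delta_\chi^{1/2}y\Omega\rangle=\chi(ypx^*),\qquad \ker\Delta_\chi=(1-\operatorname{supp}\chi)H_0. \tag{2}
$$
Closability and the kernel formula are elementary consequences of the identity $\langle b\Omega_\chi,x\Omega\rangle=\langle px^*\Omega_\chi,b^*\Omega\rangle$ for $b\in M'$.

Let $m_\chi$ be the spectral measure of $\Delta_\chi$ in the vector $\Omega$. It is a probability measure with finite first moment $\chi(p)$. By definition,
$$S(\varphi|\chi)=-\int_{[0,\infty)}\log\lambda\;m_\chi(d\lambda),\qquad -\log0=+\infty.$$
This includes the convention $S=+\infty$ when $p\not\le\operatorname{supp}\chi$, because then $m_\chi(\{0\})>0$.

**Cauchy transforms** (see [1, §2.4.3], [6], [22, §3.4]). For a positive measure $\mu$ on $\mathbb R$, put
$$P_\varepsilon\mu(t)=\frac1\pi\int\frac{\varepsilon\,\mu(d\lambda)}{(\lambda-t)^2+\varepsilon^2}.$$
If $\mu$ is finite, also put $C_\mu(w)=\int(\lambda+w)^{-1}\mu(d\lambda)$, so that $P_\varepsilon\mu(t)=-\frac1\pi\operatorname{Im}C_\mu(-t+i\varepsilon)$. Vague convergence means convergence against compactly supported continuous functions.

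- **(H1) Representation.** If $g$ is holomorphic on $\mathbb C_+$, with $\operatorname{Im}g\le0$ and $|g(w)|\le1/\operatorname{Im}w$, then $g=C_\mu$ for a unique positive measure $\mu$ of mass at most one.
- **(H2) Inversion.** If $P_1\mu(0)<\infty$, then $P_\varepsilon\mu(t)\,dt\to\mu$ vaguely as $\varepsilon\downarrow0$.
- **(H3) Continuity.** For measures of mass at most one, if $C_{\mu_n}\to C_\mu$ pointwise on $\mathbb C_+$, then $\mu_n\to\mu$ vaguely.

## 3. Proof of the theorem

### Step 1. The function $G$

For $s>0$ let $g_\chi(s)=\langle\Omega,(\Delta_\chi+s)^{-1}\Omega\rangle$. Integrate the identity $-\log\lambda=\int_0^\infty\big(\frac1{\lambda+s}-\frac1{1+s}\big)ds$ against $m_\chi$, applying Tonelli's theorem separately on $\lambda\le1$ and $\lambda>1$. This gives
$$
S(\varphi|\chi)=\int_0^\infty\Big(g_\chi(s)-\frac1{1+s}\Big)ds. \tag{3}
$$
Completing the square and using the core $M\Omega$ gives
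$$
g_\chi(s)=\sup_{x\in M}\big[\,2\operatorname{Re}\varphi(x)-\chi(xx^*)-s\varphi(x^*x)\,\big]. \tag{4}
$$
Here (2) first produces $\chi(xpx^*)$ in place of $\chi(xx^*)$. The two suprema agree, since $xpx^*\le xx^*$ and replacing $x$ by $xp$ leaves the other two terms unchanged.

We now continue (4) analytically. Let $K$ be the Hilbert space obtained from $M$ by separation and completion for the form
$$(x,y)=\psi(yx^*)+\varphi(yx^*)+\varphi(x^*y).$$
The three summands define positive operators $B,L,R$ on $K$ whose sum is the identity:
$$(x,By)=\psi(yx^*),\qquad (x,Ly)=\varphi(yx^*),\qquad (x,Ry)=\varphi(x^*y).$$
The map $y\mapsto y\Omega$ extends to a contraction $j:K\to H$ with $\|ju\|^2=(u,Ru)$. The vector $h=L1=R1$, where $1$ is the unit of $M$, satisfies $(h,u)=\langle\Omega,ju\rangle$.

Let $U=\mathbb C_+\cup(0,\infty)$. For $z,w\in U$, the numerical range of $B+zL+wR$ lies in the convex hull of $\{1,z,w\}$, a compact set not containing $0$. This operator is therefore invertible. Define
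$$u(z,w)=(B+zL+wR)^{-1}h,\qquad G(z,w)=(h,u(z,w)).$$
Then $G$ is holomorphic in a neighbourhood of $U\times U$. Completing the square in $K$ and comparing with (4) gives
$$
G(r,s)=g_{\psi+r\varphi}(s)\qquad(r,s>0). \tag{5}
$$

Write $u=u(z,w)$. Since $G=(1,Lu)=(1,Ru)$, Cauchy–Schwarz bounds $|G|^2$ by both $(u,Lu)$ and $(u,Ru)$. Taking imaginary parts in $\overline G=(u,(B+zL+wR)u)$ yields
$$
-\operatorname{Im}G=(\operatorname{Im}z)\,(u,Lu)+(\operatorname{Im}w)\,\|ju\|^2\ \ge\ \operatorname{Im}(z+w)\,|G|^2. \tag{6}
$$
Hence $\operatorname{Im}G\le0$ and $|G|\le1/\operatorname{Im}(z+w)$. Applying (H1) in each variable, we obtain measures $\mu_z$ (for $z\in\mathbb C_+$) and $\nu_s$ (for $s>0$), of mass at most one, such that
$$
G(z,\cdot)=C_{\mu_z},\qquad G(\cdot,s)=C_{\nu_s}\qquad\text{on }\mathbb C_+. \tag{7}
$$

### Step 2. Boundary values

The first lemma supplies test elements for the equation defining $u$.

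**Lemma 1.** Let $\chi\in M_*^+$ have support $q$. Let $\xi\in M'\Omega_\chi$ and $w\in\mathbb C_+$, and fix a sign. There is $a\in Mq$ such that
$$
\langle\xi,y\Omega\rangle=\pm\chi(ya)+w\varphi(ay)\qquad(y\in M). \tag{8}
$$
It satisfies $\varphi(a)=\langle\xi,(w\pm\Delta_\chi)^{-1}\Omega\rangle$.

*Proof.* Write $\xi=b\Omega_\chi$ with $b\in M'$. For $y\in M$, define $\Lambda_y\in M_*$ by
$$\Lambda_y(x)=\pm\chi(yx)+w\varphi(xy).$$
Let $y=v|y|$ be the polar decomposition, and put $\alpha=\chi(|y^*|)$ and $\beta=\varphi(|y|)$. Then $\Lambda_y(v^*)=\pm\alpha+w\beta$. Since $y=|y^*|^{1/2}v|y|^{1/2}$ and $w$ is not real,
$$|\langle\xi,y\Omega\rangle|\le\|b\|\sqrt{\alpha\beta}\le c\,|\pm\alpha+w\beta|\le c\,\|\Lambda_y\|,$$
where $c$ depends only on $\|b\|$ and $w$.

So $\Lambda_y\mapsto\langle\xi,y\Omega\rangle$ is a well-defined bounded linear functional on a subspace of $M_*$. By Hahn–Banach it is evaluation at some $a\in(M_*)^*=M$, which is (8). Replacing $y$ by $qy$ and using $q\xi=\xi$ shows that $aq$ also satisfies (8). We may thus take $a\in Mq$.

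Now replace $y$ by $yp$ in (8). By (2),
$$\langle\xi,\zeta\rangle=\pm\langle\Delta_\chi^{1/2}a^*\Omega,\Delta_\chi^{1/2}\zeta\rangle+w\langle a^*\Omega,\zeta\rangle$$
for all $\zeta\in M\Omega$, hence for all $\zeta\in\operatorname{dom}\Delta_\chi^{1/2}$. For $\zeta=(w\pm\Delta_\chi)^{-1}\Omega$, the right side is $\langle a^*\Omega,\Omega\rangle=\varphi(a)$. ∎

For $t\in\mathbb R$ put
$$
e(t)=\|(t\varphi-\psi)_+\|=\max_{0\le x\le1}\big(t\varphi(x)-\psi(x)\big). \tag{9}
$$
This function is convex and Lipschitz, and it vanishes for $t\le0$.

**Lemma 2.** If $e$ is differentiable at $t$, then $\mu_{-t+i\varepsilon}\big((-\infty,0)\big)\to e'(t)$ as $\varepsilon\downarrow0$.

*Proof.* Let $\eta=\psi-t\varphi$, and let $q_\pm$ be the supports of $\eta_\pm$. The maximum in (9) is attained at $q_-$ and at $1-q_+$. Each maximizer gives a supporting line to $e$ at $t$, so
$$
e'(t)=\varphi(q_-)=1-\varphi(q_+). \tag{10}
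$$
In particular, $\Omega=q_+\Omega+q_-\Omega$.

Fix $w\in\mathbb C_+$ and put $u_\varepsilon=u(-t+i\varepsilon,w)$. By (6) and the bound $|G|\le1/\operatorname{Im}w$, both $\|ju_\varepsilon\|$ and $\varepsilon\,(u_\varepsilon,Lu_\varepsilon)$ are bounded. Since $0\le L\le1$, it follows that $\varepsilon Lu_\varepsilon\to0$. Therefore
$$(B-tL+wR)\,u_\varepsilon=h-i\varepsilon Lu_\varepsilon\longrightarrow h .$$

Let $\xi\in M'\Omega_{\eta_\pm}$, and take $a\in Mq_\pm$ from Lemma 1 with $\chi=\eta_\pm$ and the matching sign. Then $\pm\eta_\pm(ya)=\eta(ya)$, so (8) reads
$$\langle\xi,jy\rangle=\big(a^*,(B-tL+wR)\,y\big).$$
By continuity this holds for all $y\in K$. Taking $y=u_\varepsilon$ gives
$$\langle\xi,ju_\varepsilon\rangle\longrightarrow(a^*,h)=\varphi(a)=\langle\xi,(w\pm\Delta_{\eta_\pm})^{-1}\Omega\rangle.$$
Since $ju_\varepsilon$ is bounded, convergence to the last expression extends to all $\xi\in\overline{M'\Omega_{\eta_\pm}}=q_\pm H$. Take $\xi=q_\pm\Omega$, add the two limits, and use the kernel formula in (2):
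$$G(-t+i\varepsilon,w)=\langle\Omega,ju_\varepsilon\rangle\longrightarrow\int_{(0,\infty)}\frac{m_{\eta_+}(d\lambda)}{w+\lambda}+\int_{(0,\infty)}\frac{m_{\eta_-}(d\lambda)}{w-\lambda}.$$

The limit is $C_\mu(w)$ for a probability measure $\mu$ with mass $\varphi(q_+)$ on $(0,\infty)$ and mass $\varphi(q_-)$ on $(-\infty,0)$. By (H3), $\mu_{-t+i\varepsilon}\to\mu$ vaguely. Hence $\liminf\mu_{-t+i\varepsilon}(I)\ge\mu(I)$ for each of these two open half-lines $I$. The two lower bounds add up to one, and $\mu_{-t+i\varepsilon}$ has mass at most one. So $\mu_{-t+i\varepsilon}(I)\to\mu(I)$ for both, and (10) finishes the proof. ∎

### Step 3. Averaging

By (H3), $s\mapsto\nu_s$ is vaguely continuous, so $\nu=\int_0^\infty\nu_s\,ds$ is a well-defined positive Borel measure on $\mathbb R$.

**Proposition 3.** We have $\nu(dt)=e'(t)\,dt$. In particular,
$$\|(t\varphi-\psi)_+\|=\int_0^\infty\nu_s([0,t])\,ds\qquad(t\ge0).$$

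*Proof.* Let $z=-t+i\varepsilon$, with $t\in\mathbb R$ and $\varepsilon>0$. The function $C_{\mu_z}=G(z,\cdot)$ extends continuously to $(0,\infty)$. By (H2), the restriction of $\mu_z$ to $(-\infty,0)$ therefore has density $\lambda\mapsto-\frac1\pi\operatorname{Im}G(z,-\lambda)$. Tonelli's theorem and (7) now give
$$P_\varepsilon\nu(t)=\int_0^\infty P_\varepsilon\nu_s(t)\,ds=-\frac1\pi\int_0^\infty\operatorname{Im}G(z,s)\,ds=\mu_z\big((-\infty,0)\big).$$
The right side lies in $[0,1]$, so (H2) applies to $\nu$. By Lemma 2, it tends to $e'(t)$ for almost every $t$. Dominated convergence gives $\nu(dt)=e'(t)\,dt$. ∎

### Step 4. Integration

For $s>0$, the function $G(\cdot,s)$ extends continuously to $(0,\infty)$ with real values. By (H2), $\nu_s$ is carried by $[0,\infty)$, and by continuity $G(r,s)=\int(t+r)^{-1}\nu_s(dt)$ for $r>0$.

By (4) and (5), interchanging two suprema, $G(r,s)\uparrow g_\psi(s)$ as $r\downarrow0$. Monotone convergence gives
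$$g_\psi(s)=\int t^{-1}\,\nu_s(dt).$$

Formulas (4) and (5) also give
$$\frac1{\psi(1)+r+s}\le G(r,s)\le\frac1{r+s}.$$
For the lower bound take $x$ scalar. For the upper bound use $|\varphi(x)|^2\le\min\{\varphi(xx^*),\varphi(x^*x)\}$. By (3), therefore,
$$
-\log(r+\psi(1))\le S(\varphi|\psi+r\varphi)\le-\log r. \tag{11}
$$

Put $k_r(t)=t^{-2}-(t+r)^{-2}$, so that $\frac1t-\frac1{t+r}=\int_t^\infty k_r$. By (3), Proposition 3 and Tonelli's theorem,
$$
\begin{aligned}
S(\varphi|\psi)-S(\varphi|\psi+r\varphi)&=\int_0^\infty\big(g_\psi(s)-G(r,s)\big)\,ds\\
&=\int\Big(\frac1t-\frac1{t+r}\Big)\nu(dt)=\int_0^\infty k_r(t)\,e(t)\,dt.
\end{aligned}
$$
All integrands here are nonnegative, and the value $+\infty$ is allowed. Subtracting $\log(1+r)=\int_1^\infty k_r(t)(t-1)\,dt$, we get
$$
S(\varphi|\psi)-\big[S(\varphi|\psi+r\varphi)+\log(1+r)\big]=\int_0^1k_r(t)\,e(t)\,dt+\int_1^\infty k_r(t)\,\big(e(t)-t+1\big)\,dt. \tag{12}
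$$
By homogeneity and the Jordan decomposition, for $t>0$,
$$e(t)=t\,E_{1/t}(\varphi|\psi),\qquad e(t)-t+1=E_t(\psi|\varphi)+1-\psi(1).$$
The second expression is bounded in $t$.

Let $r\to\infty$ in (12), so that $k_r(t)\uparrow t^{-2}$. The bracket tends to zero by (11). Monotone convergence on $(0,1)$ and dominated convergence on $(1,\infty)$ give
$$S(\varphi|\psi)=\int_0^1\frac{E_{1/t}(\varphi|\psi)}{t}\,dt+\int_1^\infty\frac{E_t(\psi|\varphi)}{t^2}\,dt+1-\psi(1).$$
Substituting $t\mapsto1/t$ in the first integral yields (1). ∎
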